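\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\title[Infinite-Dimensional Pullback Attractors]{Infinite-Dimensional Pullback Attractors for the 3D Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ee}{\epsilon}
\newcommand{\AAg}{\mathscr{A}_g}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OP}{\mathcal{O}^{\mathrm{per}}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
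\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}

\begin{document}

\begin{abstract}
We show that the weak pullback attractor of the 3D Navier-Stokes equations on the torus need not be finite-dimensional. For a dense set of time-periodic forces in $L^2_{loc}(\R;V')$, it contains a Hilbert cube at almost every time. For a generic force in the closure of those which admit a smooth periodic solution, it has infinite topological and Hausdorff dimension at every time. Neither singularities nor nonuniqueness are needed for this phenomenon: we also construct a smooth force whose attractor contains a Hilbert cube of classical solutions. Our main tool is a perturbation theorem. By an arbitrarily small change of the force, the linearized flow along a smooth solution can be brought close to any compact operator. The results hold for forces in $L^2_{loc}(\R;H^s)$ with $-1\le s<-1/2$, and they fail for $s=-1/2$.
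\end{abstract}

\maketitle

\section{Introduction}

The idea that the long-time motion of a viscous fluid has finitely many degrees of freedom goes back to Hopf \cite{H48}. For the 2D Navier-Stokes equations (NSEs), it is a theorem. The global attractor has finite dimension \cite{FT79}, and the method of Constantin, Foias, and Temam bounds this dimension in terms of the mean rate of energy dissipation \cite{CFT85}, \cite{T97}. The same method applies to time-dependent forces, with the sections of the pullback attractor in place of the global attractor \cite{CV02}. In three dimensions, the corresponding bounds require the invariant set to be bounded in $H^1$ \cite{CFT85}.

An attractor which requires no regularity assumption was introduced by Foias and Temam \cite{FT87} and studied further by Cheskidov and Foias \cite{CF06}. Cheskidov and Kavlie extended it to the nonautonomous 3D NSEs \cite{CK13}. For each force $g$ which is translationally bounded in $L^2_{loc}(\R;V')$, they proved that a weak pullback attractor exists and is given by
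\begin{equation*}
\AAg(t)=\{u(t):u\text{ is a bounded Leray-Hopf solution on }\R\}.
\end{equation*}
They later showed that it is a single point when $g$ is small in the stronger norm of $L^2_{loc}(\R;L^2)$ \cite{CK14}. This leaves the question of whether $\AAg(t)$ is always finite-dimensional, as it is in two dimensions.

Much has since been learned about individual solutions. Leray-Hopf solutions are not unique, either with a force \cite{ABC22}, \cite{ABC23} or without one \cite{HWY25}, \cite{HQSZ26}. A smooth force can produce a singularity \cite{O26}, \cite{LR26}. Forces producing nonuniqueness or singularities are dense in supercritical topologies \cite{HZZ24}, \cite{CCN26}. None of these results decides the dimension of the attractor, since a single singular trajectory, or a branching with finitely many parameters, fits inside a finite-dimensional set.

In this paper, we answer the question in the negative, for the class of forces used in \cite{CK13}. The examples include arbitrarily small time-periodic forces. Thus, in three dimensions, neither the size of the force in $L^2V'$ nor the mean dissipation controls the number of degrees of freedom. We fix $-1\le s<-1/2$, and we let $\FF$ be the space of $1$-periodic forces which are locally square integrable with values in $H^s$. The case $s=-1$ is that of $V'$. We now describe the results section by section.

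Section~\ref{setup} collects notation and standard facts. In Section~\ref{amplifiers}, we construct compactly supported flows on $\R^3$ which we call amplifiers. An amplifier turns a weak uniform wind into an exponentially large stress, and every linear relation between the two can be obtained by combining amplifiers. At scale $\ell$, an amplifier needs about $\log(1/\ell)$ viscous times to influence scale one. The square of the $L^2V'$ norm of the force which sustains it is therefore of order $\ell\log(1/\ell)$. This is where the dimension enters: in the plane, the factor $\ell$ is absent. The generation of a mean stress by a uniform wind is known in physics as the anisotropic kinetic alpha effect \cite{FSS87}. The insertion of rescaled flows at a small supercritical cost is also used in \cite{HZZ24} and \cite{CCN26}.

In Section~\ref{prescribe}, we connect amplifiers into relays. We obtain the following statement (Theorem~\ref{franks}). Given a smooth solution $u$ on $[a,b]$ and any compact operator $K$, an arbitrarily small change of the force produces a smooth solution $v$, equal to $u$ near $a$ and $b$, whose linearized flow satisfies
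\begin{equation*}
\norm{S_v(b,a)-K}<\ee.
\end{equation*}
This resembles Franks' lemma for diffeomorphisms \cite{F71}, except that $K$ need not be close to the original linearization.

Section~\ref{generic} applies this to periodic solutions. Let $\RR\subset\FF$ be the set of forces admitting a smooth $1$-periodic solution. Its closure $\overline{\RR}$ contains zero and every time-independent force. In Theorem~\ref{main}, we find a dense $G_\delta$ subset of $\overline{\RR}$ on which
\begin{equation*}
\dim\AAg(t)=\infty\quad\text{for every }t\in\R.
\end{equation*}
This holds both for the topological dimension in the weak topology and for the Hausdorff dimension in $L^2$.

In Section~\ref{cubes}, we embed the Hilbert cube in the attractor. Theorem~\ref{classical} does this with classical solutions, for a smooth nonperiodic force whose $L^2H^s$ norm on unit intervals is arbitrarily small. Theorem~\ref{dense} does it at almost every time for a dense set of forces in all of $\FF$. Theorem~\ref{shift} shows that, for a dense set of forces in $\overline{\RR}$, the dynamics of complete trajectories contains every homeomorphism of a compact metric space. The last two theorems use the unstable self-similar flow of Albritton, Bru\'e, and Colombo \cite{ABC22}. The other results do not depend on it.

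Finally, Section~\ref{sharp} shows that the restriction $s<-1/2$ is sharp. Two questions are left unanswered. We do not decide whether the attractor can be infinite-dimensional for a time-independent force, or for a force which is both smooth and periodic. We also do not know whether $\overline{\RR}=\FF$.

\section{The Equations and Their Pullback Attractor}
\label{setup}

\subsection{Preliminaries}

Let $\T^3:=\R^3/(2\pi\Z)^3$, and let $H$ be the space of divergence-free fields in $L^2(\T^3)^3$ with zero mean. Let $\PP$ be the Leray projector, $A:=-\Delta$ the Stokes operator, and $V^k:=D(A^{k/2})$. We write $V:=V^1$ and $V':=V^{-1}$. Let $P_N$ be the projection onto the first $N$ eigenfunctions of $A$. With $a\odot b:=a\otimes b+b\otimes a$ and $B(u):=\PP\dv(u\otimes u)$, the 3D NSEs read
\begin{equation}
\label{NSE}
\NN(u):=\partial_tu+Au+B(u)=g.
\end{equation}
The viscosity and, below, the period are set to one only to simplify the notation. A \emph{smooth flow} is a field which is smooth in space and time and takes values in $H$.

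A Leray-Hopf solution is a weak solution of (\ref{NSE}) which is weakly continuous in $H$, belongs to $L^2_{loc}V$, and satisfies
\begin{equation*}
\norm{u(t)}_H^2+2\int_{t_0}^t\norm{u}_V^2\le\norm{u(t_0)}_H^2+2\int_{t_0}^t\langle g,u\rangle
\end{equation*}
for a.e. $t_0$ and all $t\ge t_0$. It is complete if it is defined on $\R$. Taking a sufficiently large ball of $H$ as the phase space, one has the following.

\begin{thm}\cite[Section 8]{CK13}
\label{CK}
Assume that $\sup_t\norm{g}_{L^2(t,t+1;V')}<\infty$. Then the weak pullback attractor $\AAg(t)$ exists and is weakly compact. It consists of the values $u(t)$ of all complete Leray-Hopf solutions which are bounded in $H$.
\end{thm}

Throughout, $s\in[-1,-1/2)$ is fixed, and $\FF$ is the Banach space of $1$-periodic elements of $L^2_{loc}(\R;V^s)$. These forces are translationally bounded and normal in $L^2_{loc}(\R;V')$. We set
\begin{equation*}
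\RR:=\{\NN(v):v\text{ is a smooth $1$-periodic flow}\}\subset\FF.
\end{equation*}
A smooth time-independent force has a smooth steady solution. Hence, $\overline{\RR}$ contains every time-independent force in $V^s$.

The Sobolev embedding $L^p\subset H^s$, with $1/p=1/2-s/3$, gives the estimate by which we measure all of our perturbations. If $f$ has zero mean, is bounded by $C\ell^{-3}$, and is supported in a set of measure $C\ell^3$, then
\begin{equation}
\label{cost}
\norm{\PP f}_{V^s}\le C\ell^{-3/2-s}.
\end{equation}

\subsection{Dimension}

For a weakly compact set $K\subset H$, we write $\dim K\ge N$ if its topological dimension in the weak topology and its Hausdorff dimension in $H$ are both at least $N$.

\begin{lem}
\label{stable}
Let $K\subset H$ be weakly compact, $\pi:H\to\R^N$ a continuous affine map, and $r>0$. Suppose that every weakly continuous $h:K\to\R^N$ with $|h-\pi|\le r$ has a zero. Then, $\dim K\ge N$.
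\end{lem}

\begin{proof}
In the weak topology, $K$ is a compact metric space, and $0$ is a stable value of $\pi|_K$. A map into $\R^N$ from a space of topological dimension less than $N$ has no stable values \cite[Theorem VI.1]{HW41}. Taking $h=\pi-y$, we also see that $\pi(K)$ contains the ball $|y|\le r$. Since $\pi$ is Lipschitz, the bound on the Hausdorff dimension follows.
\end{proof}

\subsection{The Linearized Equation}

For a smooth flow $v$, let $S_v(t,\sigma)$ be the solution operator of
\begin{equation}
\label{lin}
\partial_tw=\Delta w-\PP\dv(v\odot w).
\end{equation}
For $t>\sigma$, it maps $V^{-k}$ into $V^k$ for every $k$. We will use backward uniqueness for (\ref{lin}), for its adjoint, and for smooth solutions of (\ref{NSE}); see \cite{T97}. For a compactly supported field $U$ on $\R^3$, the corresponding operator on $L^2_\sigma(\R^3)$ is denoted by $\bS_U(t,\sigma)$.

On $\R^3$, let $\OO(t):=-e^{t\Delta}\PP\dv$. Its kernel satisfies the classical Oseen bound
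\begin{equation}
\label{oseen}
|\OO(t,x)|\le C(\sqrt t+|x|)^{-4}.
\end{equation}
The same operator on $\T^3$, denoted by $\OP(t)$, has the periodized kernel. Hence, both have norm at most $Ct^{-1/2}$ on $L^\infty$, and
\begin{equation}
\label{period}
|\OP(t,x)|\le C\operatorname{dist}(x,0)^{-4},\qquad
|\OP(t,x)-\OO(t,x)|\le C\quad\text{for }|x|\le1.
\end{equation}
Define
\begin{equation*}
\VV_Uw(t):=\int^t\OO(t-\sigma)(U\odot w)(\sigma)\,d\sigma,
\end{equation*}
where the integral starts at the time when $U$ is switched on. Note that $\VV_Uw$ depends only on the values of $w$ on the support of $U$. If $w=f+\VV_Uw$ there, then $y:=\VV_Uw$ solves
\begin{equation}
\label{source}
\partial_ty=\Delta y-\PP\dv(U\odot y)-\PP\dv(U\odot f)
\end{equation}
with zero initial value. Conversely, such a $y$ gives the solution $w=f+y$.

Finally, suppose that $U$ is bounded and that $\Sigma$ is a bounded tensor field supported in a fixed ball. The Duhamel formula and Gronwall's inequality give
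\begin{equation}
\label{short}
\norm{\bS_U(t,\sigma)\PP\dv\Sigma}_{L^2\cap L^\infty}\le C(t-\sigma)^{-1/2}\norm{\Sigma}_\infty,\qquad
\norm{\bS_U(t+1,t)}_{L^2\to L^\infty}\le C
\end{equation}
for $0<t-\sigma\le2$. The constants depend only on $\norm{U}_\infty$ and the ball.

\section{Amplifiers}
\label{amplifiers}

All fields in this section are defined on $\R^3$.

\subsection{An Unstable Vortex Ring}

We need a compactly supported steady flow which is linearly unstable. We obtain Taylor vortices on a straight column by the method of oscillation kernels, as in \cite{Y66}. We then bend the column into a large ring, an idea taken from \cite{ABC22}.

\begin{lem}
\label{unstable}
There is a divergence-free $U_*\in C_c^\infty(\R^3)$ so that
\begin{equation*}
Lw:=\Delta w-\PP\dv(U_*\odot w)
\end{equation*}
has an eigenvalue with positive real part on $L^2_\sigma(\R^3)$.
\end{lem}

\begin{proof}
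For $\operatorname{Re}\lambda>0$, let $\KK_\lambda:=-(\lambda-\Delta)^{-1}\PP\dv=\int_0^\infty e^{-\lambda t}\OO(t)\,dt$. By (\ref{oseen}), its kernel has $L^1$ norm at most $C(\operatorname{Re}\lambda)^{-1/2}$, and it is bounded by $C|x|^{-2}(1+|x|)^{-2}$, locally uniformly in $\lambda$. It suffices to find a bounded $w\ne0$ with $w=\KK_\lambda(U_*\odot w)$ on a set containing the support of $U_*$. The right-hand side is then an eigenfunction on $\R^3$.

We begin with a column. In cylindrical coordinates, let $U_0:=\kappa r^{-1}1_{[1,2]}(r)e_\theta$, and consider the divergence-free field
\begin{equation*}
w=p(r)\cos z\,e_r+q(r)\cos z\,e_\theta-r^{-1}(rp)'\sin z\,e_z.
\end{equation*}
Put $D:=-\partial_r^2-r^{-1}\partial_r+r^{-2}+1$. The field $w-\Delta w+\dv(U_0\odot w)$ is curl-free provided that
\begin{equation}
\label{taylor}
(1+D)q=\kappa r^{-1}(\delta_2-\delta_1)p,\qquad(1+D)Dp=2\kappa r^{-2}1_{[1,2]}\,q.
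\end{equation}
Let $\Gamma(r,\rho)$ be the kernel of $D^{-1}(1+D)^{-1}r^{-2}1_{[1,2]}(1+D)^{-1}$ with respect to $\rho\,d\rho$. Then (\ref{taylor}) reduces to
\begin{equation}
\label{twobytwo}
p(r)=2\kappa^2\big(\Gamma(r,2)p(2)-\Gamma(r,1)p(1)\big).
\end{equation}
The kernels of $D^{-1}$ and $(1+D)^{-1}$ are $I_1(k\min\{r,\rho\})K_1(k\max\{r,\rho\})$, with $k=1$ and $k=\sqrt2$. Each has the form $c(r)c(\rho)\min\{h(r),h(\rho)\}$, with $c>0$ and $h>0$ strictly increasing. Thus, its $2\times2$ minors at $r_1<r_2$, $\rho_1<\rho_2$ are nonnegative, and they are positive when $(r_1,r_2)$ meets $(\rho_1,\rho_2)$. By the Cauchy-Binet formula,
\begin{equation*}
\Gamma(1,1)\Gamma(2,2)-\Gamma(1,2)\Gamma(2,1)>0.
\end{equation*}
So, the matrix acting on $(p(1),p(2))$ in (\ref{twobytwo}) has negative determinant, and hence a positive eigenvalue. We choose $\kappa$ to make this eigenvalue one. The resulting $w$ is bounded and continuous, and it decays as $r\to\infty$. The difference $w-\KK_1(U_0\odot w)$ is bounded, has zero divergence and zero curl, and decays as $r\to\infty$. Therefore, it vanishes.

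Let $Q:=\{r\le3,\ |z|\le\pi\}$. Let $T(\lambda)$ be the operator $w\mapsto\KK_\lambda(U_0\odot w)$ on fields of period $2\pi$ in $z$, viewed as an operator on $L^\infty(Q)$. It is compact and analytic in $\lambda$, and its norm is small for large $\lambda$. We have shown that $I-T(1)$ is not invertible. By the analytic Fredholm theorem, $I-T(\lambda)$ is invertible on a small circle around $1$.

Now we bend the column. For $n\ge6$, the map
\begin{equation*}
\Phi_n(x_1,x_2,z):=\big((n+x_1)\cos(z/n)-n,\ x_2,\ (n+x_1)\sin(z/n)\big)
\end{equation*}
takes $\{r\le3\}$ onto a solid torus. It turns the shift $z\mapsto z+2\pi$ into a rotation by $2\pi/n$. Choose $\chi_n\in C_c^\infty((1,2))$ with $0\le\chi_n\le1$ and $\chi_n\to1_{(1,2)}$. Let $U^{(n)}$ be the Piola transform of $\kappa r^{-1}\chi_n(r)e_\theta$ under $\Phi_n$. This field is smooth, compactly supported, and divergence-free.

Restrict $w\mapsto\KK_\lambda(U^{(n)}\odot w)$ to fields which are equivariant under the rotation, and identify these with $w\circ\Phi_n|_Q$. This defines a compact analytic family $T_n(\lambda)$ on $L^\infty(Q)$. Its kernel is a sum over $-n/2<j\le n/2$. Since $|\Phi_n(x)-\Phi_n(y)|\ge c|x-y|$ when the $z$-coordinates differ by at most $\pi(n+2)$, the $j$th term is bounded by $Cd_j^{-2}(1+d_j)^{-2}$, where $d_j:=|x-y-2\pi je_3|$. Moreover, $\Phi_n\to\mathrm{id}$ in $C^1_{loc}$ and $\chi_n\to1_{(1,2)}$ in $L^4$. It follows that $T_n(\lambda)\to T(\lambda)$ in norm, locally uniformly in $\lambda$.

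Suppose that $I-T_n$ were invertible inside our circle for infinitely many $n$. The maximum principle would then bound $(I-T_n(1))^{-1}$ uniformly, and $I-T(1)$ would be invertible. Hence, we may take $U_*:=U^{(n)}$ with $n$ large.
\end{proof}

Let $m_n:=\norm{e^{nL}}$ and $\lambda_*:=\lim n^{-1}\log m_n>0$. For each $\delta>0$,
\begin{equation}
\label{mn}
e^{\lambda_*n}\le m_n\le C_\delta e^{(\lambda_*+\delta)n}.
\end{equation}
By the Duhamel formula and Rellich's theorem, $e^L-e^\Delta$ is compact. So, the spectrum of $e^L$ outside any disc of radius greater than one consists of finitely many eigenvalues of finite multiplicity. It follows that $e^{nL}/m_n$ is precompact in norm and that its limit points have finite rank. Also, $m_ne^{-\lambda_*n/2}$ exceeds all of its previous values infinitely often. We can therefore fix an infinite set $\II$ of integers along which
\begin{equation}
\label{record}
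m_k\le e^{-\lambda_*(n-k)/2}m_n\quad\text{for }k\le n,\qquad e^{nL}/m_n\to\Pi_*,
\end{equation}
where $\Pi_*\ne0$ has finite rank.

\subsection{The Gain of an Amplifier}

Let $\GG$ be the space of linear maps from $\R^3$ to the traceless symmetric $3\times3$ matrices. A \emph{pulse} is a divergence-free field $U\in C_c^\infty(\R\times\R^3)$. For $e\in\R^3$, let $W_e$ be the solution of
\begin{equation*}
\partial_\tau W_e=\Delta W_e-\PP\dv(U\odot W_e)-(e\cdot\nabla)U
\end{equation*}
which vanishes before the pulse. Then $w:=e+W_e$ solves $w=e+\VV_Uw$. The \emph{gain} $G[U]\in\GG$ is defined by
\begin{equation*}
G[U]e:=\text{the traceless part of }\iint U\odot W_e\,dx\,d\tau.
\end{equation*}
The reflection $U(\tau,x)\mapsto-U(\tau,-x)$ changes the sign of the gain.

Let $\chi$ increase smoothly from $0$ to $1$ on $[0,\tau_0]$ and be constant elsewhere. The solution operator for $\chi(\tau)\chi(n+2\tau_0-\tau)U_*$ over $[0,n+2\tau_0]$ has the form $S^+e^{nL}S^-$. Since $S^\pm\to I$ strongly as $\tau_0\to0$, we can fix $\tau_0$ so that $\Pi:=S^+\Pi_*S^-\ne0$.

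\begin{define}
Let $Y^-$ and $Y^+$ be pulses supported in $\tau<0$ and $\tau>0$, respectively. The sequence of pulses
\begin{equation*}
U_n(\tau):=Y^-(\tau)+\chi(\tau)\chi(n+2\tau_0-\tau)U_*+Y^+(\tau-n-2\tau_0),\qquad n\in\II,
\end{equation*}
will be called an amplifier, as will its reflection.
\end{define}

The derivatives of $U_n$ are bounded uniformly in $n$. Its support lies in $[-C_0,n+C_0]\times B_{C_0}$ for some $C_0$.

\begin{lem}
\label{bounds}
For each amplifier, there is a constant $C$, independent of $n$, with the following properties.
\begin{enumerate}
\item $|G[U_n]|\le Cm_n$.
\item If $w=f+\VV_{U_n}w$ on $B_{C_0}$, then $\norm{w}_*\le C\norm{f}_*$, where
\begin{equation*}
\norm{f}_*:=\sup_{-C_0\le\tau\le n+C_0}e^{-9\lambda_*\tau/8}\norm{f(\tau)}_{L^\infty(B_{C_0})}.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
For $-C_0\le\sigma\le\tau\le n+C_0$, (\ref{record}) gives
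\begin{equation*}
\norm{\bS_{U_n}(\tau,\sigma)}\le Cm_ne^{-\lambda_*(n-\tau+\sigma)/2}.
\end{equation*}
Integrating in $\sigma$ and $\tau$ proves (1). By (\ref{short}) and (\ref{mn}), for $\Sigma$ supported in $B_{C_0}$,
\begin{equation*}
\norm{\bS_{U_n}(\tau,\sigma)\PP\dv\Sigma}_\infty\le C(\tau-\sigma)^{-1/2}e^{17\lambda_*(\tau-\sigma)/16}\norm{\Sigma}_\infty.
\end{equation*}
Part (2) now follows from the Duhamel formula for (\ref{source}).
\end{proof}

Next, we show that amplifiers generate every gain.

\begin{lem}
\label{span}
After passing to an infinite subset of $\II$, there are finitely many amplifiers for which $\lim G[U_n]/m_n$ exists, and every element of $\GG$ is a nonnegative combination of these limits.
\end{lem}

\begin{proof}
Write $G_n(Y^-,Y^+)$ for the gain, and let $Z_e:=W_e(0)$, which depends only on $Y^-$. By linearity, the mixed difference
\begin{equation*}
\big(G_n(Y^-,Y^+)-G_n(0,Y^+)-G_n(Y^-,0)+G_n(0,0)\big)e
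\end{equation*}
is the traceless part of $\iint Y^+\odot\bS_{Y^+}(\tau,0)S^+e^{nL}S^-Z_e\,dx\,d\tau$. After division by $m_n$, it converges along $\II$ to the same expression with $\Pi$ in place of $S^+e^{nL}S^-$. Let $\GG_0\subseteq\GG$ be the span of all of these limits.

Take $Y^\pm=\ee\varphi^\pm(\tau)y^\pm(x)$, where $y^\pm\in C_c^\infty$ are divergence-free and $\int\varphi^\pm=1$. Divide by $\ee^2$, let $\ee\to0$, and then let $\varphi^\pm$ concentrate at $\tau=0$. We find that $\GG_0$ contains the map
\begin{equation*}
e\mapsto\text{the traceless part of }\int y^+\odot\Pi\big((e\cdot\nabla)y^-\big)\,dx.
\end{equation*}

Suppose that $\GG_0\ne\GG$. Then there are traceless symmetric matrices $E_1,E_2,E_3$, not all zero, with $\sum_i(E_iy^+,\Pi\partial_iy^-)=0$ for all $y^\pm$. Write $\Pi=\sum_ka_k(b_k,\cdot)$, with linearly independent $a_k$ and nonzero $b_k$ in $L^2_\sigma$. Taking the Fourier transform in $y^-$, we get
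\begin{equation*}
\sum_k(E(\eta)y^+,a_k)\,\hat b_k(\eta)=0\quad\text{for a.e. }\eta,\qquad E(\eta):=\sum_i\eta_iE_i.
\end{equation*}
By separability, the exceptional set can be taken independent of $y^+$. Choose $\eta$ outside it with $E:=E(\eta)\ne0$ and $\hat b_1(\eta)\ne0$. One component of the identity gives a nonzero complex combination $a$ of the $a_k$ with $\PP(Ea)=0$.

Thus, $\hat a(\xi)\perp\xi$ and $E\hat a(\xi)\parallel\xi$. Wherever $\hat a(\xi)\ne0$, the form $E$ is therefore degenerate on $\xi^\perp$, which means that $\xi\cdot(\operatorname{cof}E)\xi=0$. This holds on a set of positive measure, so $\operatorname{cof}E=0$. But a traceless symmetric matrix of rank at most one is zero, which is a contradiction.

Hence, $\GG_0=\GG$. Choose finitely many mixed differences whose limits span $\GG$. By Lemma~\ref{bounds}(1), we can pass to a subsequence along which all of the normalized gains involved converge. Adding the reflected amplifiers completes the proof.
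\end{proof}

\section{Prescribing the Linearized Flow}
\label{prescribe}

Fix a smooth flow $u$ on $[a,b]$ and a time $t_0\in(a,b)$.

\begin{define}
An operator $K\in\LL(H,V)$ belongs to $\CC(b,a)$ if, for each $\ee>0$, there is a smooth flow $U$, vanishing near $a$ and $b$, so that
\begin{equation}
\label{reach}
\sup_t\norm{U}_H+\norm{\NN(u+U)-\NN(u)}_{L^2(a,b;V^s)}+\norm{S_{u+U}(b,a)-K}_{\LL(H,V)}<\ee.
\end{equation}
An operator $M$ from smooth fields to distributions is attainable if $S_u(b,t_0)MS_u(t_0,a)\in\CC(b,a)$.
\end{define}

The set $\CC(b,a)$ is closed. By concatenation, $\CC(b,c)\CC(c,a)\subseteq\CC(b,a)$ for $a<c<b$.

\subsection{Local Feedback}

\begin{prop}
\label{local}
Let $x_1,\dots,x_J\in\T^3$ and $G_1,\dots,G_J\in\GG$. Then $I+F$ is attainable, where
\begin{equation*}
Fw:=-\sum_j\PP\dv\big((G_jw(x_j))\,\delta_{x_j}\big).
\end{equation*}
\end{prop}

\begin{proof}
The operator $S_u(b,t_0)FS_u(t_0,a)$ depends continuously on the $x_j$ and $G_j$. We approximate the coefficients from Lemma~\ref{span} by integer multiples of a small number $c>0$, and we split each point into several nearby ones. Thus, we may assume that the $x_j$ are distinct and that
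\begin{equation*}
G_j=c\lim G[U_n^j]/m_n
\end{equation*}
for amplifiers $U_n^j$ with a common $C_0$. Define $\ell$ by $\ell^4m_n=c$. By (\ref{mn}), $n\le C\log(1/\ell)$. Let $B_j$ be the ball of radius $C_0\ell$ about $x_j$, and put
\begin{equation*}
U:=\sum_jU^j,\qquad U^j(t,x):=\frac1\ell U^j_n\Big(\frac{t-t_0}{\ell^2},\frac{x-x_j}\ell\Big).
\end{equation*}
This flow is supported in a time interval $[t_-,t_+]$ of length at most $Cn\ell^2$. We have $\norm{U}_H\le C\ell^{1/2}$ and, by (\ref{cost}),
\begin{equation*}
\norm{\NN(u+U)-\NN(u)}_{L^2V^s}\le Cn^{1/2}\ell^{-1/2-s}\to0.
\end{equation*}

Let $\norm{w_0}_H\le1$, $w(t):=S_{u+U}(t,a)w_0$, and $z(t):=S_u(t,a)w_0$. Near $t_0$, the field $z$ is bounded in $C^1_{t,x}$ uniformly in $w_0$. On $[t_-,t_+]$,
\begin{equation}
\label{mild}
w(t)=z(t)+\int_{t_-}^t\OP(t-\sigma)\big(U\odot w+u\odot(w-z)\big)\,d\sigma.
\end{equation}
Let $e_j:=z(t_0,x_j)$, and let $w^j$ be the solution on $\R^3$ of $w^j=e_j+\VV_{U^j}w^j$. For a set $\Omega$, define
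\begin{equation*}
\norm{f}_\Omega:=\sup_{t_-\le t\le t_+}e^{-9\lambda_*(t-t_0)/(8\ell^2)}\norm{f(t)}_{L^\infty(\Omega)},\qquad X:=\max_j\norm{w}_{B_j}.
\end{equation*}
Convolution in time with $\OP$ has norm at most $C\ell$ for $\norm{\cdot}_{\T^3}$. Hence, (\ref{mild}) gives $\norm{w-z}_{\T^3}\le CX$ for small $\ell$.

On $B_j$, we have $|z-e_j|\le C\ell$. The term of (\ref{mild}) containing $u$ has norm at most $C\ell X$. By (\ref{period}), discarding the $U^k$ with $k\ne j$ and replacing $\OP$ by $\OO$ makes an error of norm at most $C\ell^4X$. Thus,
\begin{equation*}
w=e_j+\VV_{U^j}w+f_j\quad\text{on }B_j,\qquad\norm{f_j}_{B_j}\le C\ell(1+X).
\end{equation*}
By Lemma~\ref{bounds}(2) and scaling, $\norm{w^j}_{B_j}\le C$ and $\norm{w-w^j}_{B_j}\le C\ell(1+X)$. So, $X\le C$. The reciprocal of the weight is at most $Ce^{9\lambda_*n/8}\le Cm_n^{9/8}\le C\ell^{-9/2}$. We conclude that
\begin{equation}
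\label{inner}
|w|\le C\ell^{-9/2},\qquad|w-w^j|\le C\ell^{-7/2}\qquad\text{on }[t_-,t_+]\times B_j.
\end{equation}

Now let $\norm{\psi_0}_{V'}\le1$ and $\psi(t):=S_u(b,t)^*\psi_0$. Near $t_0$, this field is bounded in $C^2_{t,x}$. The Duhamel formula gives
\begin{equation*}
\langle\psi_0,w(b)-z(b)\rangle=\sum_j\iint(U^j\odot w):\nabla\psi\,dx\,dt.
\end{equation*}
We replace $w$ by $w^j$ and $\nabla\psi$ by $\nabla\psi(t_0,x_j)$. Since $\iint|U^j|\le Cn\ell^4$, (\ref{inner}) shows that the error is at most $Cn\ell^{1/2}$. Since $\int U^j\,dx=0$ and $\nabla\psi$ is traceless, what remains is
\begin{equation*}
\sum_j\ell^4(G[U_n^j]e_j):\nabla\psi(t_0,x_j)\longrightarrow\sum_j(G_je_j):\nabla\psi(t_0,x_j)=\langle Fz(t_0),\psi(t_0)\rangle.
\end{equation*}
The convergence is uniform in $w_0$ and $\psi_0$, which proves (\ref{reach}).
\end{proof}

\begin{cor}
\label{product}
Let $F_0,\dots,F_n$ be operators as in Proposition~\ref{local}, and assume that all of the points involved are distinct. Then $(I+F_n)\cdots(I+F_0)$ is attainable.
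\end{cor}

\begin{proof}
By Riemann sums, Proposition~\ref{local} also holds for $Fw=-\PP\dv(\alpha w)$ with $\alpha\in C^\infty(\T^3;\GG)$. These operators map $V^{k+1}$ into $V^k$. Apply $n+1$ of them at the times $t_0+ih$, concatenate, and let $h\to0$. Since $S_u(t+h,t)\to I$ in $\LL(V^{k+2},V^k)$, their product is attainable.

Now let each $\alpha$ concentrate at the given points. The kernel of $\PP\dv$ is smooth away from the origin. So, the field produced at each step converges in $V^{-3}$, and it converges smoothly near the points used at later steps. This is uniform for $w$ bounded in $C^1$, and the corollary follows.
\end{proof}

\subsection{Relays}

An amplifier measures the velocity and exerts a stress at the same point. To separate these two points, we pass the measurement along a segment by many weak emissions.

\begin{lem}
\label{relay}
For $1\le k\le m$, let $x^k,y^k\in\T^3$ and $e^k\in\R^3$, and let $E^k$ be a traceless symmetric matrix. Then $I+F$ is attainable, where
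\begin{equation*}
Fw:=-\sum_k\big(e^k\cdot w(x^k)\big)\,\PP\dv(E^k\delta_{y^k}).
\end{equation*}
\end{lem}

\begin{proof}
By continuity, we may assume that the points lie inside a fundamental cube and that the segments $[x^k,y^k]$ are nondegenerate and disjoint. The following construction is carried out on all of the segments simultaneously, and we drop the index $k$.

Let $p_0=x,p_1,\dots,p_n=y$ be equally spaced, with spacing $d$ and unit direction $\omega$. Put $E_\omega:=\frac{2\pi}3(\omega\otimes\omega-I/3)$. On $\R^3\setminus\{0\}$, the field $-\PP\dv(E_\omega\delta_0)$ equals $-\frac16\nabla\partial_\omega^2|x|^{-1}$. On the torus, it follows that
\begin{equation}
\label{quartic}
-\omega\cdot\PP\dv(E_\omega\delta_0)(r\omega)=r^{-4}+O(1),\qquad0<r\le|x-y|.
\end{equation}

We use Corollary~\ref{product}, with step $i$ acting at the points $p_i$. Let $\norm{w}_\infty\le1$, and let $w_i$ be the field obtained from $w$ before step $i$. Define
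\begin{equation*}
c_0:=e\cdot w(x),\qquad c_i:=d^2Z_i^{-1}\,\omega\cdot w_i(p_i),\qquad Z_i:=\sum_{j=1}^ij^{-4}.
\end{equation*}
We choose the gains so that step $i$ adds $-d^2c_i\PP\dv(E_\omega\delta_{p_i})$ if $i<n$, and $-c_n\PP\dv(E\delta_y)$ if $i=n$. By (\ref{quartic}),
\begin{equation*}
c_i=Z_i^{-1}\sum_{j<i}(i-j)^{-4}c_j+O\big(n^{-2}+n^{-3}\max_{j<i}|c_j|\big),
\end{equation*}
where the maximum is also taken over all segments. The first term is a convex combination of the earlier $c_j$. By induction, $|c_i-c_0|\le C/n$ for all $i\le n$. The fields added at the steps $i<n$ have total norm at most $Cnd^2\le C/n$ in $V^{-3}$. So, the product converges to $I+F$ as $n\to\infty$.
\end{proof}

We can now prove the perturbation theorem.

\begin{thm}
\label{franks}
Let $u$ be a smooth flow on $[a,b]$, let $K:H\to V$ be a compact operator, and let $\ee>0$. Then there is a smooth flow $U$, vanishing near $a$ and $b$, which satisfies (\ref{reach}).
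\end{thm}

\begin{proof}
By Lemma~\ref{relay}, $\CC(b,a)$ contains $S_u(b,a)+\sum_k\phi_k\,l_k(\cdot)$ for all finite families of the form
\begin{equation*}
l_k(w_0)=e^k\cdot(S_u(t_0,a)w_0)(x^k),\qquad\phi_k=S_u(b,t_0)\PP\dv(E^k\delta_{y^k}).
\end{equation*}
If all such functionals vanish at $w_0$, then $w_0=0$ by backward uniqueness. If $\psi_0\in V'$ annihilates all such vectors, then $S_u(b,t_0)^*\psi_0$ has zero symmetric gradient and zero mean. Hence, it vanishes, and so does $\psi_0$.

Thus, the functionals span a dense subspace of the dual of $H$, and the vectors span a dense subspace of $V$. The sums are therefore dense in the compact operators from $H$ to $V$. Since $S_u(b,a)$ is compact and $\CC(b,a)$ is closed, $K\in\CC(b,a)$.
\end{proof}

\section{Generic Infinite Dimensionality}
\label{generic}

Theorem~\ref{franks} produces periodic solutions with any number of unstable directions. We need these directions to contribute to the attractor for all nearby forces in $L^2V'$. Since such forces may have neither strong nor unique solutions, we work with Galerkin approximations.

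Let $v$ be a smooth $1$-periodic flow and $g_0:=\NN(v)$. For $g\in\FF$ and $x\in P_mH$, let $u_m(t;x)$ solve
\begin{equation*}
\partial_tu_m+Au_m+P_mB(u_m)=P_mg,\qquad u_m(0)=P_mv(0)+x.
\end{equation*}

\begin{lem}
\label{galerkin}
For each $\delta>0$, there are $r,\ee>0$ and $m_0$ so that
\begin{equation*}
\norm{u_m(t;x)-v(t)-S_v(t,0)x}_H\le\delta r
\end{equation*}
whenever $1\le t\le2$, $\norm{x}_H\le2r$, $m\ge m_0$, and $\norm{g-g_0}_{L^2(0,1;V')}<\ee$.
\end{lem}

\begin{proof}
We choose $J$ large, then $r$ small, and then $\ee$ and $m_0\ge J$. The constants denoted by $C$ do not depend on $J$. Let $\mu$ be the $(J+1)$st eigenvalue of $A$, and put
\begin{equation*}
z:=S_v(t,0)P_Jx,\qquad\bar v:=P_m(v+z),\qquad y:=u_m-\bar v.
\end{equation*}
Then $y(0)=(I-P_J)x$, and
\begin{gather*}
\partial_ty+Ay+P_m\PP\dv(\bar v\odot y+y\otimes y)=f,\\
f:=P_m\big(g-g_0-B(z)+B(v+z)-B(\bar v)\big).
\end{gather*}
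The field $z$ has size $C_Jr$ in each Sobolev norm. Thus, we can arrange that $\norm{\bar v}_\infty\le C$ and $\norm{f}_{L^2(0,2;V')}\le C_Jr^2$. The energy estimate
\begin{equation}
\label{energy}
\frac d{dt}\norm{y}_H^2+\norm{y}_V^2\le C\norm{y}_H^2+C\norm{f}_{V'}^2
\end{equation}
gives $\norm{y}_H\le Cr$ on $[0,2]$. Since $P_Jy(0)=0$, the equation for $P_Jy$ gives
\begin{equation*}
\norm{P_Jy(t)}_H\le C\mu^{1/2}tr+C_Jr^2\le C\mu^{-1/4}r\qquad\text{for }t\le t_1:=\mu^{-3/4}.
\end{equation*}
We insert $\norm{y}_V^2\ge\mu(\norm{y}_H^2-\norm{P_Jy}_H^2)$ into (\ref{energy}) and integrate over $[0,t_1]$. This yields $\norm{y(t_1)}_H\le C\mu^{-1/4}r$. By (\ref{energy}), a bound of the same form holds on $[t_1,2]$.

Finally, $\norm{S_v(t,0)(I-P_J)x}_H\le C\mu^{-1/2}r$ for $1\le t\le2$, and $\bar v\to v+z$ uniformly as $m\to\infty$. The lemma follows.
\end{proof}

\begin{prop}
\label{robust}
Assume that $\norm{S_v(1,0)-4P_N}_{\LL(H)}\le1/100$. Then there is an $\ee>0$ so that $\dim\AAg(t)\ge N$ for all $t\in\R$ and all $g\in\FF$ with $\norm{g-g_0}_{L^2(0,1;V')}<\ee$.
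\end{prop}

\begin{proof}
By periodicity, we may assume that $t\in[1,2]$. Identify $P_NH$ with $\R^N$, and put $Q:=I-P_N$,
\begin{equation*}
F_m(x):=u_m(1;x)-P_mv(0),\qquad\pi(u):=P_NS_v(2,t)(u-v(t)).
\end{equation*}
We apply Lemma~\ref{galerkin} with a small $\delta$ which does not depend on $t$. Since $S_v(2,0)=S_v(1,0)^2$, we get
\begin{equation}
\label{block}
\norm{F_m(x)-4P_Nx}_H\le r/4,\qquad|\pi(u_m(t;x))-16P_Nx|\le r
\end{equation}
for large $m$ and all $x$ in $D:=\{x\in P_mH:\norm{P_Nx}_H\le r,\ \norm{Qx}_H\le r\}$.

Let $h:\AAg(t)\to\R^N$ be weakly continuous with $|h-\pi|\le r$. By Tietze's theorem, $h$ extends, with the same properties, to a large closed ball of $H$. Define a continuous map $(x_{-m},\dots,x_0)\mapsto(x'_{-m},\dots,x'_0)$ on $D^{m+1}$ by
\begin{align*}
P_Nx'_j&:=\tfrac14P_N\big(x_{j+1}+4x_j-F_m(x_j)\big),&Qx'_{j+1}&:=QF_m(x_j)\qquad(j<0),\\
P_Nx'_0&:=P_Nx_0-\tfrac1{16}h(u_m(t;x_0)),&Qx'_{-m}&:=0.
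\end{align*}
By (\ref{block}), it takes $D^{m+1}$ into itself. Brouwer's theorem gives a fixed point. At this point, $x_{j+1}=F_m(x_j)$ for $j<0$, and $h(u_m(t;x_0))=0$.

We have found Galerkin solutions on $[-m,\infty)$ whose values at time $t$ are zeros of $h$. By the energy estimate, they are uniformly bounded in $H$. The standard compactness argument gives a subsequence which converges weakly in $H$, locally uniformly in time, to a bounded complete Leray-Hopf solution $u$. Then $u(t)\in\AAg(t)$ and $h(u(t))=0$. Lemma~\ref{stable} completes the proof.
\end{proof}

Combining this with Theorem~\ref{franks}, we obtain our main result.

\begin{thm}
\label{main}
For each $N$, there is an open set $\mathscr{U}_N\subset\FF$ so that $\mathscr{U}_N\cap\RR$ is dense in $\overline{\RR}$ and $\dim\AAg(t)\ge N$ for all $g\in\mathscr{U}_N$ and $t\in\R$. Consequently, for all $g$ in a dense $G_\delta$ subset of $\overline{\RR}$, the set $\AAg(t)$ has infinite topological and Hausdorff dimension for every $t\in\R$.
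\end{thm}

\begin{proof}
Let $\mathscr{U}_N$ be the interior of the set of forces with $\dim\AAg(t)\ge N$ for all $t$. Given a smooth $1$-periodic flow $u$, apply Theorem~\ref{franks} on $[0,1]$ with $K=4P_N$, and extend $U$ periodically. Then $\NN(u+U)\in\RR$ is arbitrarily close to $\NN(u)$. By Proposition~\ref{robust}, it belongs to $\mathscr{U}_N$. The last statement follows from Baire's theorem in the complete metric space $\overline{\RR}$.
\end{proof}

In particular, every time-independent force is a limit of periodic forces with infinite-dimensional attractors. The mean dissipation of any bounded complete solution is at most $\norm{g}^2_{L^2(0,1;V')}$. Hence, it can be arbitrarily small on such an attractor.

\section{Hilbert Cubes in the Attractor}
\label{cubes}

For $\rho>0$, let $\QQ_\rho:=\{\zeta\in\ell^\infty:|\zeta_j|\le\rho/j\}$. This compact set is a copy of the Hilbert cube.

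\subsection{Classical Solutions}

\begin{thm}
\label{classical}
For each $\ee>0$, there is a force $g\in C^\infty(\R\times\T^3)$ with the following properties.
\begin{enumerate}
\item $g=0$ for $t\ge0$. The norm $\norm{g}_{L^2(t,t+1;V^s)}$ is less than $\ee$ for all $t$ and tends to zero as $t\to-\infty$.
\item There are solutions $u_\zeta\in C^\infty(\R\times\T^3)$ of (\ref{NSE}), bounded in $H$ and indexed by a Hilbert cube, so that $\zeta\mapsto u_\zeta(t)\in\AAg(t)$ is an embedding into $H$ for every $t$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{franks} with $u=0$, there are smooth flows $v_N$, supported in $0<t<1$, with
\begin{equation*}
\norm{\NN(v_N)}_{L^2V^s}<2^{-N}\ee,\qquad\norm{S_{v_N}(1,0)-4P_N}_{\LL(V)}<1/16.
\end{equation*}
The time-one map of (\ref{NSE}) with force $\NN(v_N)$ is $C^1$ near its fixed point $0\in V$. Hence, on some ball $\norm{x}_V\le r_N$, it has the form $4P_N+R_N$, where $R_N(0)=0$ and $R_N$ has Lipschitz constant at most $1/8$.

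Let $\rho\le r_1$ be so small that unforced solutions with $\norm{u(0)}_V\le\rho$ are global and smooth. Choose $N_j\to\infty$ with $N_0=0$, $N_1=1$, and $N_{j+1}-N_j\in\{0,1\}$, so slowly that $2^{-j}\rho\le r_{N_j}$ for $j\ge1$. Put $g(t):=\NN(v_{N_j})(t+j)$ on $[-j,-j+1]$ and $g:=0$ for $t\ge0$. This gives (1).

A solution with values $x_j$ at the times $-j$ is described by $x_{j-1}=4P_{N_j}x_j+R_{N_j}(x_j)$ for $j\ge1$. These relations hold provided that, for $j\ge0$,
\begin{equation}
\label{perron}
x_j=\tfrac14P_{N_j}\big(x_{j-1}-R_{N_j}(x_j)\big)+y_j+(I-P_{N_{j+1}})R_{N_{j+1}}(x_{j+1}).
\end{equation}
Here, the first term is absent for $j=0$, and $y_j$ is any element of the range of $P_{N_{j+1}}-P_{N_j}$. Let $\phi_n$ be the $n$th eigenfunction of $A$, normalized in $V$. For $\zeta\in\QQ_{\rho/3}$, take $y_j:=2^{-j}\zeta_n\phi_n$ if $N_j<N_{j+1}=n$, and $y_j:=0$ otherwise.

In the norm $\sup_j2^j\norm{x_j}_V$, the right-hand side of (\ref{perron}) has Lipschitz constant at most $\frac12+\frac1{32}+\frac1{16}<\frac23$. It maps the ball of radius $\rho$ into itself. Its fixed point depends continuously on $\zeta$, and it determines $\zeta$.

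The corresponding solutions $u_\zeta$ are strong, and hence smooth. They are bounded in $H$ by the energy inequality. By forward and backward uniqueness, distinct ones differ at every time. This proves (2).
\end{proof}

\subsection{A Dense Set of Forces}

For an arbitrary force, we cannot carry information through singular times. Instead, we create infinitely many parameters inside each interval of regularity. We use the following result.

\begin{thm}\cite[Section 3]{ABC22}
\label{ABC}
There is a divergence-free $\bar U\in C_c^\infty(\R^3)$ so that
\begin{equation*}
L_{ss}W:=\Delta W+\tfrac12(1+x\cdot\nabla)W-\PP\dv(\bar U\odot W)
\end{equation*}
has an eigenvalue with real part greater than $1/2$ on $L^2_\sigma(\R^3)$.
\end{thm}

In \cite{ABC22}, the real part grows in proportion to the amplitude of $\bar U$, so it can be made arbitrarily large. The operator $L_{ss}$ describes (\ref{lin}) around $t^{-1/2}\bar U(x/\sqrt t)$, in the variables $W=\sqrt t\,w(t,\sqrt t\,\cdot)$ and $\tau=\log t$. One copy of this flow was glued into the torus in \cite{ABC23}. We glue infinitely many.

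\begin{prop}
\label{branch}
Let $u$ be a smooth flow on $[0,b]$ and $\ee>0$. There is a field $U$, smooth for $t>0$ and vanishing at $t=0$ and near $t=b$, so that
\begin{equation*}
\norm{U}_{C([0,b];H)\cap L^2(0,b;V)}+\norm{\NN(u+U)-\NN(u)}_{L^2(0,b;V^s)}<\ee,
\end{equation*}
with the following property. For all sufficiently small $x\in H\cap L^\infty$ and $\zeta\in\ell^\infty$, there is a solution $u+U+w_{x,\zeta}$ of (\ref{NSE}) with force $\NN(u+U)$ so that
\begin{enumerate}
\item $w_{x,\zeta}$ is smooth for $t>0$, $w_{x,\zeta}(0)=x$, and $w_{0,0}=0$;
\item $w_{x,\zeta}\in C([0,b];H)\cap L^2(0,b;V)$ and $w_{x,\zeta}(b)\in L^\infty$ are Lipschitz functions of $(x,\zeta)$;
\item for each $x$ and each $t\in(0,b]$, the map $\zeta\mapsto w_{x,\zeta}(t)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Choose disjoint balls $B(x_j,2d_j)\subset\T^3$ with $d_j\le1/2$, for $j\ge1$. Let $\theta$ be a smooth cutoff equal to one on $[0,1]$ and to zero on $[2,\infty)$. A small time $T<\min\{1,b\}$ will be fixed below, independently of the numbers $T_j\le T/2$. Put
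\begin{equation*}
U:=\sum_jU_j,\qquad U_j(t,\cdot):=\theta(t/T_j)\,t^{-1/2}\bar U\big((\cdot-x_j)/\sqrt t\big).
\end{equation*}
The field $U_j$ is supported in a ball $B_j$ of radius $C\sqrt{T_j}$. Its norm in $C_tH\cap L^2V$ is at most $CT_j^{1/4}$. By (\ref{cost}), its contribution to the force has $V^s$ norm at most $Ct^{-3/4-s/2}$, which is square integrable. We take the $T_j$ so small that the stated bound holds, $B_j\subset B(x_j,d_j)$, and $\sum_j|B_j|d_j^{-4}\le1$. Since $T_j\to0$, the sum is locally finite for $t>0$.

We first solve the linear problem for one $U_j$ on $\R^3$. As in Section~\ref{amplifiers}, $e^{L_{ss}}$ is a compact perturbation of a contraction. Choose $\mu\in(1/4,1/2)$ so that its spectrum avoids the circle of radius $e^\mu$. Let $\Pi^+$ be the spectral projection for the exterior of this circle, which has finite rank. By (\ref{short}), there is a $\delta>0$ so that
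\begin{align*}
\norm{e^{\tau L_{ss}}(I-\Pi^+)\PP\dv\Sigma}_{L^2\cap L^\infty}&\le C\tau^{-1/2}e^{(\mu-\delta)\tau}\norm{\Sigma}_\infty,\\
\norm{e^{-\tau L_{ss}}\Pi^+\PP\dv\Sigma}_{L^2\cap L^\infty}&\le Ce^{-(\mu+\delta)\tau}\norm{\Sigma}_\infty
\end{align*}
for $\tau>0$ and $\Sigma$ supported in the support of $\bar U$. Put $\gamma:=\mu-1/2\in(-1/4,0)$ and
\begin{equation*}
\norm{f}_\gamma:=\sup_{0<t\le T}t^{-\gamma}\norm{f(t)}_\infty.
\end{equation*}
Given $f$ on $B_j$, solve (\ref{source}) with $U=U_j$ for $t\le T_j$ as follows. Integrate the $(I-\Pi^+)$-component forward from $\tau=-\infty$, and integrate the $\Pi^+$-component backward from $\tau=\log T_j$. The above bounds give
\begin{equation*}
\norm{y(t)}_\infty\le Ct^\gamma\norm{f}_\gamma,\qquad\norm{y(t)}_{L^2}\le Ct^{\gamma+3/4}\norm{f}_\gamma.
\end{equation*}
In particular, $y(0)=0$. Continue $y$ forward in time. The first bound persists, by Gronwall's inequality on $[T_j,2T_j]$ and by the formula $y=\VV_{U_j}(f+y)$ afterwards. Thus, $\mathcal{W}_jf:=f+y$ is a right inverse of $I-\VV_{U_j}$ on $B_j$. Its norm is bounded independently of $j$ and $T$.

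Next, the eigenfunction from Theorem~\ref{ABC} gives a real nonzero solution $\eta_j$ of (\ref{lin}) around $U_j$ which tends to zero uniformly as $t\to0$. Hence, $\eta_j=\VV_{U_j}\eta_j$, and $\eta_j$ does not vanish identically on $B_j$. We normalize it so that $\norm{\eta_j}_\gamma=1$ on $B_j$.

The equation for $w=w_{x,\zeta}$ on the torus is
\begin{equation}
\label{nonlinear}
w=\VV w+N(w),
\end{equation}
where
\begin{gather*}
\VV w:=\int_0^t\OP(t-\sigma)(U\odot w)\,d\sigma,\\
N(w):=e^{t\Delta}x+\int_0^t\OP(t-\sigma)(u\odot w+w\otimes w)\,d\sigma.
\end{gather*}
The operator $\VV$ is bounded for $\norm{\cdot}_\gamma$. By (\ref{period}) and the choice of the $B_j$, the operator $\VV-\VV_{U_j}$, with values restricted to $B_j$, has norm at most $CT^{1/2}$. On the unit ball, $N$ has Lipschitz constant at most $CT^{1/4}$. Define a map $w\mapsto w'$ by
\begin{equation}
\label{fixed}
w':=\zeta_j\eta_j+\mathcal{W}_j\big((\VV-\VV_{U_j})w+N(w)\big)\quad\text{on }B_j,
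\end{equation}
and by $w':=\VV w'+N(w)$ outside the balls. The latter makes sense because $\VV w'$ involves only the values on the balls. For small $T$, $x$, and $\zeta$, this map is a contraction of the unit ball. Its fixed point solves (\ref{nonlinear}) and is Lipschitz in $(x,\zeta)$.

Since $\gamma>-1/4$ and $U\in L^\infty H$, the stress $(u+U)\odot w+w\otimes w$ lies in $L^2_tL^2_x$ and is Lipschitz in $(x,\zeta)$. So, $w\in C_tH\cap L^2V$, with Lipschitz dependence. It is smooth for $t>0$ by parabolic regularity. After decreasing $x$ and $\zeta$, it extends to $[T,b]$ as a small bounded perturbation of $u$. This proves (1) and (2).

For fixed $x$, (\ref{fixed}) shows that $w$ determines each $\zeta_j$. Forward and backward uniqueness on $(0,b]$ then give (3).
\end{proof}

These solutions satisfy the energy equality on $[0,b]$, since they are smooth for $t>0$ and strongly continuous at $t=0$.

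\begin{thm}
\label{dense}
For a dense set of forces $g\in\FF$, the attractor $\AAg(t)$ contains a Hilbert cube, embedded in $H$, for all $t$ in an open set of full measure.
\end{thm}

\begin{proof}
It suffices to approximate a smooth $g_0\in\FF$. The Galerkin method and Brouwer's theorem give a $1$-periodic Leray-Hopf solution $u$. By Leray's structure theorem, $u$ is smooth on a periodic open set $\mathscr{T}$ of full measure. Write $\mathscr{T}\cap(0,1)$ as a disjoint union of intervals $(a_k,b_k]$ whose closures lie in $\mathscr{T}$. On each $[a_k,b_k]$, apply Proposition~\ref{branch} with $2^{-k}\ee$, and extend the modification periodically.

Each modification preserves the endpoint values and satisfies the energy equality. So, finitely many of them leave $u$ a Leray-Hopf solution for the modified force. The modifications are summable in $L^\infty H\cap L^2V$, and the changes of the force are summable in $\FF$. In the limit, we get a periodic Leray-Hopf solution $\tilde u$ for a force $g$ with $\norm{g-g_0}_\FF\le\ee$.

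Let $t\in(a_k,b_k]$ and $\zeta\in\QQ_\rho$, with $\rho$ small. Follow $\tilde u$ until the time $a_k$, and follow $\tilde u+w_{0,\zeta}$ until the time $b_k$. Afterwards, follow any Leray-Hopf solution which satisfies the energy inequality from $b_k$. The result is a bounded complete Leray-Hopf solution. By Proposition~\ref{branch}, the values of these solutions at time $t$ form a copy of $\QQ_\rho$ in $\AAg(t)$.
\end{proof}

\subsection{Universal Dynamics}

When there is a smooth periodic solution, Theorem~\ref{franks} allows us to choose a new parameter $\zeta$ in every period.

\begin{thm}
\label{shift}
For a dense set of forces in $\overline{\RR}$, there is a compact set of complete Leray-Hopf solutions in $C_{loc}(\R;H)$, uniformly bounded in $H$, on which the translation $u\mapsto u(\cdot+1)$ is conjugate to the shift on $\QQ_1^\Z$. These solutions satisfy the energy equality and are smooth for $t\notin\Z$.
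\end{thm}

\begin{proof}
Let $u$ be a smooth $1$-periodic flow. Apply Proposition~\ref{branch} on $[0,1/2]$, and let $\Lambda$ be a Lipschitz constant for $w_{x,\zeta}(1/2)$ in $L^\infty$. Apply Theorem~\ref{franks} on $[1/2,3/4]$ with $K=0$. Since $S_u(1,3/4)$ maps $V$ into $L^\infty$, we can make the linearized flow over $[1/2,1]$ have norm less than $1/(4\Lambda)$ on $H\cap L^\infty$. Extend both modifications periodically.

Let $\Phi(x,\zeta)$ be the perturbation at time one which results from $w_{x,\zeta}$. The nonlinear flow over $[1/2,1]$ is $C^1$ in $H\cap L^\infty$. Hence, for small $r$, the map $\Phi$ has Lipschitz constant at most $1/2$ on the set $\max\{\norm{x}_\infty,\norm{\zeta}_\infty\}\le r$, and $\Phi(0,0)=0$.

For each sequence $(\zeta^n)\in\QQ_r^\Z$, there is therefore a unique sequence with $\norm{x_n}_\infty\le r$ and $x_{n+1}=\Phi(x_n,\zeta^n)$. Each $x_n$ is continuous in the product topology. Concatenating the corresponding solutions gives a complete solution with the stated properties. This assignment is continuous and commutes with the shift. By Proposition~\ref{branch}(3), it is injective.
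\end{proof}

Every compact metric space embeds in the Hilbert cube. Hence, every homeomorphism of such a space is conjugate to a subsystem of this shift. In particular, the translation has infinite topological entropy.

\section{Sharpness of the Class of Forces}
\label{sharp}

We close by showing that none of the preceding existence theorems extends to $s=-1/2$. The argument is the standard one for small critical data; compare \cite{CK14}.

\begin{prop}
There is a $c>0$ so that $\AAg(t)$ is a single point for every $t$ whenever $\sup_t\norm{g}_{L^2(t,t+1;V^{-1/2})}\le c$.
\end{prop}

\begin{proof}
The bilinear form of the NSEs maps $V\times V$ into $V^{-1/2}$. A contraction in the norm $\sup_t\norm{v}_{L^4(t,t+1;V)}$ therefore gives a complete solution $v$, and $\sup_t\norm{v(t)}_{V^{1/2}}\le Cc$. Let $u$ be a bounded complete Leray-Hopf solution and $w:=u-v$. Since $v\in L^4_{loc}L^6$, the weak-strong energy inequality applies. For a.e. $t_0$ and all $t\ge t_0$, it gives
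\begin{equation*}
\norm{w(t)}_H^2+2\int_{t_0}^t\norm{w}_V^2\le\norm{w(t_0)}_H^2+C\int_{t_0}^t\norm{v}_{L^3}\norm{w}_V^2.
\end{equation*}
For small $c$, it follows that $\norm{w(t)}_H^2\le e^{t_0-t}\norm{w(t_0)}_H^2$. Letting $t_0\to-\infty$, we get $u=v$.
\end{proof}

\end{document}
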